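\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\mc}{\mathcal}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cAut}{\mathcal{A}ut}
\newcommand{\cIsom}{\mathcal{I}som}
\newcommand{\cEq}{\mathcal{E}q}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Perf}{Perf}
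\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Rouquier's theorem without smoothness or properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the identity component of the automorphism group of a $\Gm$-gerbe is an invariant of its category of twisted perfect complexes, for every quasi-compact and quasi-separated scheme flat over a base ring. This removes the smoothness, properness and finite type hypotheses from theorems of Rouquier and Olsson. As an application, twisted derived equivalent quasi-projective varieties have isogenous semi-abelian Albanese varieties.
\end{abstract}

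\maketitle

\section{Statements of results}

Pullbacks, pushforwards and tensor products of complexes are always derived. For a commutative ring $R$, we understand $R$-linear categories and functors in the sense of stable $\infty$-categories, or equivalently of dg categories. Fourier--Mukai functors are of this kind.

For a smooth projective variety $X$ over an algebraically closed field, Rouquier \cite[Th\'eor\`eme 4.18]{Rouquier} proved that the algebraic group $\Pic^0_X\rtimes \Aut^0_X$ depends only on the derived category of $X$. Olsson \cite[Theorem 1.9]{Olsson} extended this to derived categories twisted by a $\Gm$-gerbe on $X$, where the invariant becomes the identity component of the automorphism group of the gerbe. Properness enters these proofs twice: it makes the groups algebraic, and it allows one to spread a property of a kernel from one fiber to nearby fibers. We show that the theorem nevertheless holds without properness, without smoothness, and without any finite type hypothesis.

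\begin{pg}\label{P:setup}
By a \emph{space} we mean a quasi-compact and quasi-separated algebraic space which is a union of separated open subspaces. Every quasi-compact and quasi-separated scheme is a space, and so is every quasi-compact separated algebraic space.

Fix a commutative ring $R$, spaces $X$ and $Y$ flat over $R$, and $\Gm$-gerbes $\cX\to X$ and $\cY\to Y$. Their classes $\alpha\in H^2(X,\Gm)$ and $\beta\in H^2(Y,\Gm)$ need not be torsion. Write $\Perf(X,\alpha)$ for the $R$-linear category of $1$-twisted perfect complexes on $\cX$.

For an $R$-algebra $A$, let $\cIsom(\cX,\cY)(A)$ be the groupoid of $A$-isomorphisms $\cX_A\to\cY_A$ compatible with the $\Gm$-bandings. Let $\cEq(\cX,\cY)(A)$ be the $\infty$-groupoid of $A$-linear equivalences $\Perf(X_A,\alpha)\to\Perf(Y_A,\beta)$. An \emph{equivalence over} an $R$-scheme $T$ is a morphism $T\to \cEq(\cX,\cY)$. We call it \emph{geometric} if it lifts along
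\begin{equation}\label{E:main}
\cIsom(\cX,\cY)\longrightarrow\cEq(\cX,\cY),\qquad f\mapsto f_*.
\end{equation}
When $\cX=\cY$ we denote these two group stacks by $\cAut_\cX$ and $\cEq_\cX$.
\end{pg}

\begin{thm}\label{T:one}
(1) The morphism \eqref{E:main} is fully faithful. An equivalence over $T$ is geometric if and only if, for every $t\in T$, it becomes geometric over some field extension of $k(t)$.

(2) If $X$ and $Y$ are universally closed over $R$, then \eqref{E:main} is an open immersion.

(3) If $R$ is a field, then \eqref{E:main} is an open and closed immersion, with no further hypothesis on $X$ and $Y$. In particular, a connected family of equivalences is geometric as soon as one of its members is.
\end{thm}

The stack $\cAut_\cX$ is not algebraic in general, as one sees already for $X=\mathbf{A}^2$. We therefore define identity components by means of connected families, in the manner of Ramanujam \cite{Ramanujam}.

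\begin{defn}\label{D:component}
Let $\cG$ be a group stack over $R$. An object $g\in\cG(T)$ lies in $\cG^0(T)$ if for every $t\in T$ there exist an algebraically closed field $K\supset k(t)$, a connected $K$-scheme $C$, points $c_0,c_1\in C(K)$, and $\gamma\in\cG(C)$ with $\gamma(c_0)\simeq 1$ and $\gamma(c_1)\simeq g_K$.
\end{defn}

This is a subgroup stack, and it is the usual identity component when $\cG$ is algebraic and locally of finite type over a field (see \ref{P:component}). Our main result is the following.

\begin{thm}\label{T:two}
In the setting of \ref{P:setup}, the map $\cAut^0_\cX\to\cEq^0_\cX$ is an isomorphism. Consequently, conjugation by any $R$-linear equivalence $\Perf(X,\alpha)\to\Perf(Y,\beta)$ induces an isomorphism of group stacks over $R$
$$
\cAut^0_\cX\simeq\cAut^0_\cY .
$$
\end{thm}

\begin{example}
Let $X$ and $Y$ be proper over a field, possibly singular, reducible or nonreduced. Then $\cAut_\cX$ is algebraic and locally of finite type. Indeed, as in \cite[\S 3]{Olsson}, it is the Weil restriction of a $\Gm$-gerbe along $X\times\Aut_X\to\Aut_X$, so \cite[Theorem 1.3]{HRTannaka} applies. For trivial gerbes, passing to sheaves of isomorphism classes in \ref{T:two} gives an isomorphism of group schemes
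$$
\Pic^0_X\rtimes\Aut^0_X\simeq\Pic^0_Y\rtimes\Aut^0_Y .
$$
For arbitrary gerbes on smooth projective varieties we recover \cite[Theorem 1.9]{Olsson}.
\end{example}

\begin{pg}
A \emph{variety} over a field $k$ is a geometrically integral separated $k$-scheme of finite type. A variety $X$ has a universal morphism to a torsor under a semi-abelian variety $S_X$ (\cite{Serre}, \cite[Appendix A]{Wittenberg}). The abelian quotient $A_X$ of $S_X$ is the classical Albanese variety. Consider the condition
\begin{itemize}
\item[$(*)$] some line bundle on $X$ has a section whose nonvanishing locus is nonempty and affine.
\end{itemize}
It holds for all quasi-projective varieties. It also holds for all smooth varieties, since there the complement of a dense affine open is the support of a Cartier divisor.
\end{pg}

\begin{thm}\label{T:three}
Let $X$ and $Y$ be varieties satisfying $(*)$ over an arbitrary field $k$. If there is a $k$-linear equivalence $\Perf(X,\alpha)\simeq\Perf(Y,\beta)$ for some $\alpha$ and $\beta$, then $S_X$ and $S_Y$ are isogenous over $k$. In particular, so are $A_X$ and $A_Y$.
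\end{thm}

For a smooth complex variety the map $X\to S_X$ is an isomorphism on $H^1(-,\mathbf{Q})$ (see \cite{Iitaka}). Hence:

\begin{cor}
For smooth complex varieties, not necessarily proper, the mixed Hodge structure $H^1(X,\mathbf{Q})$ is a twisted derived invariant. In particular, so are the first Betti number and the logarithmic irregularity. \qed
\end{cor}

\begin{rem}
Section \ref{S:examples} shows that \ref{T:two} fails without flatness and fails for Deligne--Mumford stacks, that \ref{T:one} (3) fails over a general base, and that \ref{T:three} fails without $(*)$, even for proper varieties and trivial gerbes. The existence of a cover by separated opens is automatic for schemes and is used only in \ref{P:open}. We do not know whether it can be dropped for algebraic spaces.
\end{rem}

\begin{rem}
The earlier geometric results we know of concern smooth proper varieties or orbifolds. Rosay \cite{Rosay} identified Rouquier's group with the identity component of the autoequivalence group, and Popa \cite{Popa} treated certain orbifolds. Perry \cite[\S 5]{Perry} studies automorphisms of gerbes and their action on derived categories in families. Olander \cite{Olander} studies the image of Olsson's group in $\Aut^0_X$ in characteristic $p$.

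For smooth projective varieties and trivial gerbes, \ref{T:three} is due to Popa and Schnell \cite{PS} over $\mathbf{C}$, and to Achter, Casalaina-Martin, Honigs and Vial \cite[Theorem A.1]{Honigs} over any field. See \cite[Theorem 5.11]{AB} for the smooth proper case. With twists it was proved by Lane \cite{Lane} for smooth projective complex varieties, and by Olander \cite{Olander} for abelian varieties in any characteristic.

We borrow the idea of viewing a variety as an open part of a moduli stack of complexes, familiar in the smooth proper case (see \cite{TV} and \cite[\S 3]{HLT}, and \cite{CG} for abelian categories). The new ingredient, which replaces properness, is the rigidity statement \ref{P:rigid}.
\end{rem}

\section{Twisted perfect complexes}

This section collects standard facts. Let $\cX\to X$ be a $\Gm$-gerbe over a space, and let $\Dqc(X,\alpha)$ be the category of $1$-twisted complexes on $\cX$ with quasi-coherent cohomology. We identify $0$-twisted complexes with complexes on $X$. For a morphism $x\colon\Spec A\to\cX$ we write $x_*$ for the right adjoint of $x^*\colon\Dqc(X,\alpha)\to D(A)$. It is the $1$-twisted part of the usual pushforward.

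\begin{pg}\label{P:generator}
We use two results on compact generation, due in this generality to Hall and Rydh \cite[Theorems A and C, Example 9.3]{HRPerfect}; for the first on schemes see also To\"en \cite{Toen}.
\begin{enumerate}
\item[(a)] The compact objects of $\Dqc(X,\alpha)$ are the perfect ones, and there is a \emph{generator} $G\in\Perf(X,\alpha)$, meaning that $\RHom(G,F)=0$ implies $F=0$. The thick subcategory generated by any such $G$ is then $\Perf(X,\alpha)$.
\item[(b)] For each quasi-compact open $U\subset X$ there is a perfect complex on $X$ with support exactly $X\setminus U$.
\end{enumerate}
The pullback of a generator along an affine morphism or a quasi-compact open immersion is a generator, because the corresponding pushforward is conservative. A generator has nonzero fiber at each geometric point $x\colon\Spec\kappa\to\cX$, because $(x^*G)^\vee=\RHom(G,x_*\kappa)$ and $x_*\kappa\neq0$.
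\end{pg}

\begin{lem}\label{L:support}
Let $j\colon U\hookrightarrow X$ be a quasi-compact open. There is an object $Q\in\Perf(X,\alpha)$ with support $X\setminus U$ such that, for $F\in\Dqc(X,\alpha)$, we have $\RHom(Q,F)=0$ if and only if $F\to j_*j^*F$ is an isomorphism. The same holds for the pullback of $Q$ along any affine morphism.
\end{lem}
\begin{proof}
Take $G$ as in (a) and $Q_0$ as in (b), and put $Q=G\otimes Q_0^\vee$. Then $\RHom(Q,F)=\RHom(G,Q_0\otimes F)$ vanishes exactly when $Q_0\otimes F=0$. The equivalence of this condition with $F\simeq j_*j^*F$ is \'etale local on $X$, so we may take $X$ affine and $\cX$ trivial. There it is the well-known fact that a perfect complex generates the category of complexes supported on its support. The defining properties of $G$ and $Q_0$ are preserved by affine pullback.
\end{proof}

\begin{pg}\label{P:basechange}
Suppose $X$ is flat over $R$, and let $A$ be an $R$-algebra. Then $\Dqc(X_A,\alpha)$ is the category of $A$-modules in $\Dqc(X,\alpha)$, so
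$$
\Perf(X_A,\alpha)\simeq\Perf(X,\alpha)\otimes_RA .
$$
In particular, linear equivalences can be base changed. This is the only role of flatness.
\end{pg}

\begin{pg}\label{P:linebundles}
A line bundle $M$ on $X$ defines an automorphism $\sigma_M$ of $\cX$, which twists an object $x\in\cX(T)$ by the $\Gm$-torsor of $x^*M$. The functor $M\mapsto\sigma_M$ is an equivalence from the groupoid of line bundles to the groupoid of automorphisms of the gerbe which induce the identity on $X$. On $1$-twisted complexes we have $\sigma_M^*\simeq M\otimes(-)$. Both statements are local on $X$ and clear for the trivial gerbe; compare \cite[\S 3 and Proposition 6.1]{Olsson}.
\end{pg}

\begin{rem}
Theorems \ref{T:two} and \ref{T:three} also apply to linear equivalences of the categories $\Dqc$, since these preserve compact objects. For noetherian $X$ and $Y$ they apply to linear equivalences of the bounded derived categories of coherent twisted sheaves. Indeed, an object $P$ of such a category is perfect if and only if for every object $F$ one has $\Hom(P,F[i])=0$ for $i\gg0$, as one sees by taking $F$ supported at closed points.
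\end{rem}

\section{The gerbe as a moduli stack of points}

\begin{pg}\label{P:moduli}
We work in the setting of \ref{P:setup}. Following To\"en and Vaqui\'e \cite{TV}, for an $R$-algebra $A$ put
$$
\cM_\cY(A)=\Fun_R(\Perf(Y,\beta),\Perf(A))^{\simeq}=\Fun_A(\Perf(Y_A,\beta),\Perf(A))^{\simeq}.
$$
Here $\Fun$ denotes linear functors and $(-)^\simeq$ the underlying $\infty$-groupoid. Only ordinary rings $A$ are allowed. The functor $\cM_\cY$ is an \'etale sheaf, since $A\mapsto\Perf(A)$ is one. We do not claim that it is algebraic.

Let $m\in\cM_\cY(A)$. By \ref{P:generator} (a) and Morita theory, there is an object $F\in\Dqc(Y_A,\beta)$ with
$$
\RHom(P,F)\simeq m(P)^\vee\qquad (P\in\Perf(Y_A,\beta)).
$$
We say that $F$ \emph{represents} $m$. This identifies $\cM_\cY(A)$, compatibly with base change, with the $\infty$-groupoid of objects $F$ for which $\RHom(G,F)$ is a perfect complex of $A$-modules, $G$ being a generator.

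An object $y\in\cY(A)$ defines $y^*\in\cM_\cY(A)$, which is represented by $\cO_y:=y_*A$. Objects of this form will be called \emph{points}.
\end{pg}

\begin{prop}\label{P:open}
The morphism $\cY\to\cM_\cY$, $y\mapsto y^*$, is an open immersion.
\end{prop}

The proof occupies the rest of this section.

\subsection{Reduction to the separated case}
Let $j\colon U\hookrightarrow Y$ be a quasi-compact open, let $\cU=\cY|_U$, and let $Q$ be as in \ref{L:support}. Consider the map $\cM_\cU\to\cM_\cY$ given by $m\mapsto m\circ j^*$. On representing objects it is $j_*$, so it is fully faithful. By \ref{L:support}, and because $j^*G$ is a generator, its essential image consists of those $m\in\cM_\cY(A)$ with $m(Q)=0$. The vanishing of a perfect complex is an open condition on $\Spec A$, so $\cM_\cU\to\cM_\cY$ is an open immersion.

The preimage of $\cM_\cU$ in $\cY$ is $\cU$, since $y^*Q=0$ if and only if $y$ factors through $\cU$. It therefore suffices to prove \ref{P:open} for the members of a cover of $Y$ by quasi-compact opens. From now on we assume that $Y$ is separated.

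\subsection{Full faithfulness}\label{SS:ff}
Let $y\in\cY(A)$. The underlying section $\bar y\colon\Spec A\to Y_A$ is a closed immersion, and $y$ is a trivialization of the gerbe $\bar y^*\cY$. The groupoid of such trivializations is equivalent to that of $1$-twisted line bundles on $\bar y^*\cY$, and $\cO_y$ is the pushforward to $\cY_A$ of the line bundle corresponding to $y$. Thus $\cO_y$ is a sheaf, and its annihilator determines $\bar y$. Mapping spaces between sheaves are discrete, and pushforward along a closed immersion is fully faithful on sheaves. Hence $\cY(A)\to\cM_\cY(A)$ is fully faithful.

\begin{pg}\label{P:inputs}
For openness we need three general results.
\begin{enumerate}
\item[(a)] A quasi-compact separated algebraic space is a cofiltered limit, with affine transition maps, of separated algebraic spaces of finite type over $\mathbf{Z}$ \cite[Theorem 1.2.2]{CLO}.
\item[(b)] Let $Y_0$ be a separated algebraic space of finite presentation over a ring $A$, and let $E\in\Dqc(Y_0)$. If $\RG(Y_0,P\otimes E)$ is pseudo-coherent over $A$ for every perfect $P$, then $E$ is pseudo-coherent relative to $A$ \cite[More on Morphisms of Spaces, ``Characterizing pseudo-coherent complexes, II'']{Stacks}. That is, for every \'etale $V_0\to Y_0$ with $V_0$ affine and every surjection $A[z_1,\dots,z_n]\to\cO(V_0)$, the complex $\RG(V_0,E)$ is pseudo-coherent over $A[z_1,\dots,z_n]$.
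\item[(c)] Let $B$ be a finite type $A$-algebra, $A\to\kappa$ a geometric point, and $v$ an isolated point of $\Spec(B\otimes_A\kappa)$. After passing to an \'etale neighborhood of the geometric point, there is a decomposition $B=B_1\times B_2$ such that $B_1$ is finite over $A$ and $v$ is the only point of $\Spec(B_1\otimes_A\kappa)$ \cite[Tag 00UL]{Stacks}.
\end{enumerate}
If $Y$ is a scheme, the reduction above allows us to take it affine. Then (b) is needed only for affine $Y_0$, where it follows from the Koszul resolution of the diagonal of affine space.
\end{pg}

\begin{lem}\label{L:spread}
Let $F$ represent an object of $\cM_\cY(A)$, and let $A\to\kappa$ be a map to an algebraically closed field such that $F_\kappa\simeq\cO_{y_0}$ for some $y_0\in\cY(\kappa)$. Then, after passing to an \'etale neighborhood of this geometric point, we have $F\simeq\cO_y$ for some $y\in\cY(A)$.
\end{lem}
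\begin{proof}
We may assume $R=A$. Choose an \'etale cover $V=\Spec C\to Y$ with a lift $q\colon V\to\cY$, and put $N=q^*F\in D(C)$. By \ref{P:inputs} (a) there exist a separated algebraic space $Y_0$ of finite presentation over $A$, an affine $A$-morphism $h\colon Y\to Y_0$, and an \'etale map $V_0\to Y_0$ with $V_0$ affine and $V=V_0\times_{Y_0}Y$. (Descend $V\to Y$ to a finite stage of the limit, and take the product with $\Spec A$.) Choose a surjection $A[z]=A[z_1,\dots,z_n]\to\cO(V_0)$.

We first show that $N$ is pseudo-coherent over $A[z]$. Let $G$ be a generator and let $E=h_*(G^\vee\otimes F)\in\Dqc(Y_0)$. For $P$ perfect on $Y_0$, the complex
$$
\RG(Y_0,P\otimes E)=\RHom(G\otimes h^*P^\vee,F)
$$
is perfect over $A$. By \ref{P:inputs} (b), the complex $\RG(V_0,E)=(q^*G)^\vee\otimes_CN$ is pseudo-coherent over $A[z]$. Since $V\to Y$ is affine, $q^*G$ generates $D(C)$. So $C$ lies in the thick subcategory generated by $(q^*G)^\vee$, and the claim follows.

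Next we construct $y$. We have
\begin{equation}\label{E:fiber}
N\otimes_A\kappa\simeq\bigoplus_v\kappa(v),
\end{equation}
where $v$ runs over the finite nonempty set of points of $V(\kappa)$ above $\bar y_0$. These points have distinct images in $V_0(\kappa)\subset\mathbf{A}^n(\kappa)$. Fix one of them, $v$. The complex $N$ is bounded above, and its top cohomology module is finite over $A[z]$ and commutes with base change. By \eqref{E:fiber}, Nakayama's lemma and descending induction, there is $g\in A[z]$ with $g(v)\neq0$ such that $N_g$ has no cohomology in positive degrees.

The module $M=H^0(N_g)$ is then finitely presented over $A[z]_g$. Its ordinary fiber over $\kappa$ is $H^0(N_g\otimes_A\kappa)$, the sum of the terms of \eqref{E:fiber} at which $g\neq0$. Moreover $\Tor_1^A(M,\kappa)=0$, because this group is a quotient of $H^{-1}(N_g\otimes_A\kappa)=0$.

Apply \ref{P:inputs} (c) to $B=A[z]_g/\mathrm{Ann}(M)$ and the image of $v$. After \'etale localization we obtain a decomposition $M=M_1\oplus M_2$ of $C$-modules, where $M_1$ is finite over $A$ with fiber $\kappa(v)$. Since $M_1$ is finite over $A$ and finitely presented over $A[z]_g$, it is finitely presented over $A$. As $\Tor_1^A(M_1,\kappa)=0$, we may localize further and assume that $M_1$ is free of rank one over $A$. The action of $C$ on $M_1$ is then a homomorphism of $A$-algebras $C\to A$. In other words $M_1\simeq\tilde v_*A$ for a section $\tilde v\in V(A)$ extending $v$. Put $y=q\circ\tilde v$.

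The composite $q^*F=N\to N_g\to M\to M_1=\tilde v_*A$ is adjoint to a map $u\colon F\to\cO_y$. Over $\kappa$ this composite is the projection of \eqref{E:fiber} onto $\kappa(v)$, so $u_\kappa\neq0$. The source and target of $u_\kappa$ are simple twisted sheaves, so $u_\kappa$ is an isomorphism. The perfect complex of $A$-modules $\RHom(G,\mathrm{Cone}(u))$ therefore vanishes near the given point. After a last localization, $u$ is an isomorphism.
\end{proof}

\subsection{Completion of proof of \ref{P:open}}
Let $m\in\cM_\cY(A)$. Let $T^\circ\subset\Spec A$ be the set of $t$ such that $m$ becomes a point over some field extension of $k(t)$. By \ref{L:spread}, the set $T^\circ$ is open and $m$ is a point \'etale locally on $T^\circ$. By \ref{SS:ff} and descent, $m|_{T^\circ}$ factors through $\cY$. Conversely, a morphism $T'\to\Spec A$ over which $m$ factors through $\cY$ has image in $T^\circ$. Thus $\cY\times_{\cM_\cY}\Spec A=T^\circ$. \qed

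\section{Proof of Theorem \ref{T:one} (1) and (2)}

\begin{pg}\label{P:W}
An equivalence $\Phi\in\cEq(\cX,\cY)(A)$ induces an isomorphism
$$
\cM_{\cX_A}\to\cM_{\cY_A},\qquad m\mapsto\Phi\cdot m:=m\circ\Phi^{-1}.
$$
On representing objects this is $F\mapsto\Phi(F)$. By \ref{P:open}, the preimage of $\cY_A$ under the composite $\cX_A\to\cM_{\cX_A}\to\cM_{\cY_A}$ is an open substack. Let
$$
W(\Phi)\subset|\cX_A|=|X_A|
$$
be the corresponding open set. A geometric point $x\in\cX_A(\kappa)$ lies in $W(\Phi)$ if and only if $\Phi_\kappa\cdot x^*$ is a point. The formation of $W(\Phi)$ commutes with base change in $A$.
\end{pg}

\begin{prop}\label{P:criterion}
The morphism \eqref{E:main} is fully faithful. An equivalence $\Phi$ over $A$ is geometric if and only if $W(\Phi)=|X_A|$ and $W(\Phi^{-1})=|Y_A|$.
\end{prop}
\begin{proof}
We may assume $R=A$. The category $\Perf(\cX)$ of all perfect complexes on $\cX$ is the limit of the categories $\Perf(A')$ over all maps $\Spec A'\to\cX$. Hence
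$$
\Map_R(\cX,\cM_\cY)\simeq\Fun_R(\Perf(Y,\beta),\Perf(\cX))^{\simeq}.
$$
Under this identification, the map $\Map_R(\cX,\cY)\to\Map_R(\cX,\cM_\cY)$ is $f\mapsto f^*$. It is fully faithful by \ref{P:open}. Since $f_*=(f^*)^{-1}$ for an isomorphism $f$, the first assertion follows.

If $\Phi=f_*$ then $\Phi\cdot x^*=(f\circ x)^*$, so the stated conditions are necessary. Conversely, suppose that they hold. Then the maps $\cX\to\cM_\cY$ and $\cY\to\cM_\cX$ defined by $\Phi^{-1}$ and $\Phi$ factor through morphisms $f\colon\cX\to\cY$ and $f'\colon\cY\to\cX$, with $f^*\simeq\Phi^{-1}$ and $f'^*\simeq\Phi$. By full faithfulness, $f'f\simeq\id$ and $ff'\simeq\id$. On stabilizers $f$ induces $u\mapsto u^n$ for a locally constant integer $n$. If $G$ is a generator on $\cY$, then $f^*G$ is $n$-twisted and has full support. It is also $1$-twisted, being isomorphic to $\Phi^{-1}(G)$. So $n=1$, and $\Phi\simeq f_*$ is geometric.
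\end{proof}

\subsection{Proof of \ref{T:one} (1) and (2)}\label{SS:bad}
By full faithfulness the assertions are local on $T$, so let $\Phi$ be an equivalence over $T=\Spec A$. Let $B(\Phi)\subset T$ be the image of the closed set $|X_A|\setminus W(\Phi)$. By \ref{P:criterion} and the compatibility of $W$ with base change, the pullback of $\Phi$ along $T'\to T$ is geometric if and only if the image of $T'$ is disjoint from
$$
B(\Phi)\cup B(\Phi^{-1}).
$$
This proves (1). If $X$ and $Y$ are universally closed over $R$ then this set is closed, which proves (2). \qed

\section{Proof of Theorem \ref{T:one} (3)}

Let $R=k$ be a field, let $T=\Spec A$ be any affine $k$-scheme, and let $\Phi$ be an equivalence over $T$. When $X$ is not proper, a closed subset of $X\times T$ can miss one fiber and meet all the others. Perfect complexes on $T$ cannot behave in this way, and the next proof uses the moduli stack to convert such a closed subset into a perfect complex on $T$.

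\begin{prop}\label{P:rigid}
Let $m\in\cM_\cX(k)$, and let $T(m)\subset T$ be the open set over which $\Phi\cdot m_A\in\cM_\cY(A)$ is a point. Then $T(m)$ is closed.
\end{prop}
\begin{proof}
Let $t$ lie in the closure of $T(m)$. For a field extension $K/k$ the projection $T_K\to T$ is open, and $T_K(m_K)$ is the preimage of $T(m)$. So every point of $T_K$ above $t$ lies in the closure of $T_K(m_K)$. Replacing $k$ by $k(t)$, we may assume that $t$ is a rational point.

We compare $\Phi$ with the constant family $(\Phi_t)_A$. Put
$$
n=\Phi\cdot m_A\in\cM_\cY(A),\qquad \Psi=(\Phi_t)_A\circ\Phi^{-1}\in\cEq_\cY(A),
$$
so that
\begin{equation}\label{E:constant}
\Psi\cdot n\simeq(\Phi_t\cdot m)_A .
\end{equation}
Since $\Psi_t\simeq\id$, the open set $W(\Psi)\subset|Y_A|$ contains the fiber $|Y_t|$. This fiber is quasi-compact, so there is a quasi-compact open $U$ with $|Y_t|\subset U\subset W(\Psi)$. By \ref{L:support} we can choose $Q\in\Perf(Y_A,\beta)$ with support $|Y_A|\setminus U$.

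The perfect complex $n(Q)\in\Perf(A)$ has fiber $n_t(Q_t)=0$ at $t$. It therefore vanishes on an open neighborhood $T'$ of $t$. Choose a geometric point $\Spec\kappa\to T'\cap T(m)$. Then $n_\kappa\simeq y^*$ for some $y\in\cY_A(\kappa)$ above it, and
$$
y^*Q\simeq n(Q)\otimes_A\kappa=0 .
$$
Hence $y$ lies in $U\subset W(\Psi)$, which means that $\Psi_\kappa\cdot n_\kappa$ is a point. By \eqref{E:constant}, the object $\Phi_t\cdot m\in\cM_\cY(k)$ becomes a point over $\kappa$. Since $\cY$ is open in $\cM_\cY$, it is already a point over $k$. That is, $t\in T(m)$.
\end{proof}

\begin{lem}\label{L:clopen}
Let $K$ be an algebraically closed extension of $k$. The image in $T$ of an open and closed subset of $T_K$ is open and closed.
\end{lem}
\begin{proof}
Let $\bar k\subset K$ be the algebraic closure of $k$. The map $T_K\to T_{\bar k}$ is open and surjective with connected fibers, so it takes open and closed sets to open and closed sets. The map $T_{\bar k}\to T$ is open, and it is closed because it is integral.
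\end{proof}

\subsection{Completion of proof of \ref{T:one} (3)}
By \ref{SS:bad} and symmetry it suffices to show that $B(\Phi)$ is open and closed. Let $Z=|X_A|\setminus W(\Phi)$. For an algebraically closed field $K\supset k$ and $x\in\cX(K)$, let $Z_x$ be the preimage of $Z$ under
$$
\bar x\times\id\colon T_K=\Spec K\times_kT\longrightarrow X\times_kT .
$$
This is the complement of $T_K(x^*)$, so it is open and closed by \ref{P:rigid} applied over $K$. Every point of $|X_A|$ is in the image of some $\bar x\times\id$. Therefore $B(\Phi)$ is the union of the images of the $Z_x$, and these images are open and closed by \ref{L:clopen}. Finally, $B(\Phi)$ is quasi-compact, being the image of $Z$. So it is a finite union of these sets. \qed

\section{Proof of Theorem \ref{T:two}}

\begin{pg}\label{P:component}
We first justify the remarks after \ref{D:component}. A connected scheme over an algebraically closed field is geometrically connected, and a product of two such schemes is connected. So the field $K$ in \ref{D:component} may be enlarged at will, and the condition is stable under base change, products and inverses. Thus $\cG^0$ is a subgroup stack.

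Suppose that $\cG$ is algebraic and locally of finite type over a field. For $K$ algebraically closed, the subgroup $\cG^0(K)$ lies in the usual identity component. It also contains the $K$-points of an open neighborhood of $1$, namely the image of a connected smooth chart of $\cG_K$ through $1$. So the two notions agree.
\end{pg}

\begin{pg}
By \ref{T:one} (1) the map $\cAut^0_\cX\to\cEq^0_\cX$ is fully faithful. Let $g\in\cEq^0_\cX(T)$, let $t\in T$, and take $K$, $C$ and $\gamma$ as in \ref{D:component}. Since $\gamma(c_0)$ is geometric and $C$ is connected, \ref{T:one} (3) for the gerbe $\cX_K$ shows that $\gamma$ is geometric. In particular $g_K$ is geometric. As $t$ was arbitrary, \ref{T:one} (1) shows that $g$ comes from $\cAut_\cX(T)$. The families $\gamma$ then show that it comes from $\cAut^0_\cX(T)$. Hence $\cAut^0_\cX\simeq\cEq^0_\cX$.

An $R$-linear equivalence $\Phi\colon\Perf(X,\alpha)\to\Perf(Y,\beta)$ gives an isomorphism of group stacks $\cEq_\cX\to\cEq_\cY$, $g\mapsto\Phi g\Phi^{-1}$. This isomorphism identifies $\cEq^0_\cX$ with $\cEq^0_\cY$, and \ref{T:two} follows. \qed
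\end{pg}

\section{Proof of Theorem \ref{T:three}}

As in \cite{PS}, we let the Picard variety of each side act on the other side. The dimension count used there is not available for infinite-dimensional automorphism groups. We replace it by a computation of commutators, in the spirit of the biextensions of \cite{Polishchuk}.

Until \ref{SS:finish} we assume that $k$ is algebraically closed. We use the given equivalence to identify $\cEq_\cX$ with $\cEq_\cY$. By linearity, tensoring with a line bundle pulled back from the parameter scheme has the same meaning on both sides. For autoequivalences over $T$ we write $g\equiv g'$ if they differ by tensoring with a line bundle on $T$.

\begin{pg}\label{P:universal}
Fix $x_0\in X(k)$ and let $a\colon X\to A_X$ be the Albanese map with $a(x_0)=0$. Let $P_X$ be the dual abelian variety of $A_X$, let $\mc P_X$ be the Poincar\'e bundle on $A_X\times P_X$, and put $\mc L_X=(a\times\id)^*\mc P_X$. We use the same notation for $Y$. The bundle $\mc L_X$ has the following universal property.
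\begin{itemize}
\item[(U)] Let $N$ be an abelian variety and $M$ a line bundle on $X\times N$ which is trivial on $X\times\{0\}$. There is a unique homomorphism $\iota\colon N\to P_X$ such that $M$ and $(\id\times\iota)^*\mc L_X$ differ by a line bundle from $N$.
\end{itemize}
Indeed, after twisting we may assume that $M$ is also trivial on $\{x_0\}\times N$. It is then classified by a pointed morphism $X\to N^\vee$. This factors uniquely through a homomorphism $A_X\to N^\vee$, whose dual is $\iota$.
\end{pg}

\begin{pg}
For $p\in P_X(T)$ let $\theta_X(p)$ be the autoequivalence over $T$ given by tensoring with $(\id\times p)^*\mc L_X$. We have $\theta_X(p+p')\simeq\theta_X(p)\theta_X(p')$. Since $P_X$ is connected, \ref{T:two} shows that $\theta_X(p)$ comes from an automorphism of $\cY_T$, unique up to isomorphism. Passing to the induced automorphisms of $Y_T$, we obtain an action of $P_X$ on $Y$.

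Let $N_X\subset P_X$ be the largest abelian subvariety acting trivially on $Y$. The points of $P_X(k)$ acting trivially form a closed subgroup, so $N_X(k)$ has finite index in it. In the same way $P_Y$ acts on $X$, and we get $N_Y\subset P_Y$.
\end{pg}

\begin{lem}\label{L:kernel}
There is a unique homomorphism $\iota\colon N_X\to P_Y$ with $\theta_X|_{N_X}\equiv\theta_Y\circ\iota$. It is an isomorphism onto $N_Y$.
\end{lem}
\begin{proof}
By \ref{P:linebundles} and \ref{T:one} (1), the autoequivalence $\theta_X|_{N_X}$ is given by tensoring with a line bundle on $Y\times N_X$, unique up to isomorphism and trivial on $Y\times\{0\}$. Existence and uniqueness of $\iota$ follow from (U). Since $\theta_X$ induces the identity on $X$, the image of $\iota$ acts trivially on $X$, and so lies in $N_Y$. By symmetry we get $\iota'\colon N_Y\to N_X$. The uniqueness in (U) shows that $\iota'\iota$ and $\iota\iota'$ are the identity maps.
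\end{proof}

By the rigidity lemma, the morphism $P_Y\times X\to A_X$ given by $(h,x)\mapsto a(hx)-a(x)$ does not depend on $x$. So there is a homomorphism $c_X\colon P_Y\to A_X$ with
\begin{equation}\label{E:translation}
a(hx)=a(x)+c_X(h).
\end{equation}
Define $c_Y\colon P_X\to A_Y$ symmetrically. The next lemma is a form of the Nishi--Matsumura theorem \cite{Matsumura}, and it is the only place where $(*)$ is used.

\begin{lem}\label{L:NM}
The reduced identity component of $\ker(c_X)$ is $N_Y$, and that of $\ker(c_Y)$ is $N_X$.
\end{lem}
\begin{proof}
Let $B$ be the reduced identity component of $\ker(c_X)$. It contains $N_Y$, so we must show that $B$ acts trivially on $X$. Let $H$ be a line bundle on $X$ with a section $s$ whose nonvanishing locus $X_s$ is nonempty and affine. For $x\in X(k)$ let $o_x\colon B\to X$ be the orbit map.

The pullback of $H$ along the action $B\times X\to X$ defines a morphism $X\to\Pic_B$, $x\mapsto[o_x^*H]$. It lands in a translate of the abelian variety $B^\vee$, and hence factors through $a$. For $b\in B(k)$ we have $a(bx)=a(x)$. Writing $t_b$ for translation by $b$, we get
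$$
t_b^*o_x^*H=o_{bx}^*H\simeq o_x^*H .
$$
Thus $o_x^*H\in\Pic^0(B)$. If $x\in X_s(k)$, then $o_x^*s$ is a nonzero section of this line bundle, and therefore vanishes nowhere. So $o_x$ maps $B$ into the affine scheme $X_s$, and is constant. Since $X_s$ is dense, $B$ acts trivially on $X$. The second statement follows by symmetry.
\end{proof}

\begin{lem}\label{L:dual}
We have $c_Y=-c_X^\vee$ as homomorphisms $P_X\to P_Y^\vee=A_Y$.
\end{lem}
\begin{proof}
Let $T=P_X\times P_Y$, with projections $p$ and $h$. Consider the line bundles
$$
\mc C_X=(c_X\circ h,\,p)^*\mc P_X,\qquad \mc C_Y=(c_Y\circ p,\,h)^*\mc P_Y
$$
on $T$. Write $\theta_Y(h)=f_*$ for an automorphism $f$ of $\cX_T$, let $\bar f$ be the induced automorphism of $X_T$, and put $\mc L=(\id\times p)^*\mc L_X$. By \eqref{E:translation} and the bilinearity of the Poincar\'e bundle, $\bar f^*\mc L\simeq\mc L\otimes\mc C_X$. The projection formula now gives the first of the isomorphisms
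\begin{align*}
\theta_X(p)\theta_Y(h)&\simeq\mc C_X\otimes\theta_Y(h)\theta_X(p),\\
\theta_Y(h)\theta_X(p)&\simeq\mc C_Y\otimes\theta_X(p)\theta_Y(h),
\end{align*}
and the same computation on $Y$ gives the second. Hence tensoring with $\mc C_X\otimes\mc C_Y$ is isomorphic to the identity. By \ref{T:one} (1) and \ref{P:linebundles}, this line bundle becomes trivial on $X\times T$. Restricting to $\{x_0\}\times T$, we see that it is trivial on $T$. Its restriction to $\{p_0\}\times P_Y$ has class $c_X^\vee(p_0)+c_Y(p_0)$ for each $p_0\in P_X(k)$, and the lemma follows.
\end{proof}

\begin{pg}\label{P:torus}
It remains to control the toric part of $S_X$. Let $\Lambda_X$ be its character group. The extension $S_X$ of $A_X$ is classified by a homomorphism
$$
\lambda_X\colon\Lambda_X\to\Ext^1(A_X,\Gm)=P_X(k).
$$
Let $U_X$ be its kernel and $\Gamma_X$ its image.

By the universal property of $S_X$ we have $U_X=\Hom(S_X,\Gm)=\cO(X)^\times/k^\times$. By \ref{T:one} (1) and \ref{P:linebundles}, the group $\cO(X)^\times$ is the automorphism group of the identity in $\cEq_\cX(k)$. The given $k$-linear equivalence therefore induces an isomorphism
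\begin{equation}\label{E:units}
U_X\simeq U_Y .
\end{equation}

A point $p\in P_X(k)$ lies in $\Gamma_X$ if and only if $S_X\to A_X$ lifts to the extension of $A_X$ by $\Gm$ classified by $p$. By the universal property, this happens if and only if $a$ lifts to that extension, that is, if and only if $\mc L_X|_{X\times\{p\}}$ is trivial. Thus
$$
\Gamma_X=\{p\in P_X(k):\theta_X(p)\simeq\id\}.
$$
In particular $\Gamma_X$ acts trivially on $Y$, so $\Gamma_X\cap N_X(k)$ has finite index in $\Gamma_X$. Moreover \ref{L:kernel} gives
\begin{equation}\label{E:gamma}
\iota(\Gamma_X\cap N_X(k))=\Gamma_Y\cap N_Y(k).
\end{equation}
\end{pg}

\subsection{Completion of proof of \ref{T:three}}\label{SS:finish}
Suppose first that $k$ is perfect, and apply the preceding discussion over $\bar k$. By Galois descent, $S_X$ and $S_Y$ are compatible with this base change. Changing the base point changes $\mc L_X$ only by a line bundle from $P_X$. So $N_X$, $N_Y$, $\iota$, $c_X$, $c_Y$ and \eqref{E:units} do not depend on base points. They are therefore Galois equivariant, and defined over $k$.

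The images of a homomorphism of abelian varieties and of its dual are isogenous. By \ref{L:NM} and \ref{L:dual}, the quotients $P_X/N_X$ and $P_Y/N_Y$ are thus isogenous over $k$. By Poincar\'e reducibility, $\iota$ extends to an isomorphism $\phi\colon P_X\to P_Y$ in the isogeny category over $k$. By \eqref{E:gamma}, $\phi$ carries $\Gamma_X\otimes\mathbf{Q}$ onto $\Gamma_Y\otimes\mathbf{Q}$.

The Galois group acts on $\Lambda_X$ through a finite quotient, so the sequence of Galois modules
$$
0\to U_X\otimes\mathbf{Q}\to\Lambda_X\otimes\mathbf{Q}\to\Gamma_X\otimes\mathbf{Q}\to0
$$
splits, and likewise for $Y$. Using \eqref{E:units} we get an equivariant isomorphism $\psi\colon\Lambda_X\otimes\mathbf{Q}\to\Lambda_Y\otimes\mathbf{Q}$ with $\lambda_Y\psi=\phi\lambda_X$ as maps to $P_Y(\bar k)\otimes\mathbf{Q}$. Multiply $\phi$ and $\psi$ by a sufficiently divisible integer. Since $\Lambda_X$ is finitely generated, we obtain an isogeny $P_X\to P_Y$ and an injection $\Lambda_X\to\Lambda_Y$ with finite cokernel, compatible with $\lambda_X$ and $\lambda_Y$. Dually, this is an isogeny $S_Y\to S_X$ over $k$.

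Finally let $k$ be imperfect of characteristic $p$, with perfect closure $k'$. The prime-to-$p$ torsion of a semi-abelian variety is \'etale and schematically dense. Hence, for semi-abelian varieties over $k$, all semi-abelian subvarieties and homomorphisms over $k'$ are defined over $k$. It is therefore enough to show that the comparison map $S_{X_{k'}}\to(S_X)_{k'}$ is an isogeny. Its image comes from a semi-abelian subvariety $S'\subset S_X$. The induced map from $X$ to a torsor under $S_X/S'$ is constant, so $S'=S_X$. Its kernel is finite, because the composite of the universal morphism of $X_{k'}$ with a high enough relative Frobenius is defined over $k$, so that this Frobenius factors through the comparison map. \qed

\section{Necessity of the hypotheses}\label{S:examples}

In this section $k=\mathbf{C}$, all gerbes are trivial, and $E$ is an elliptic curve.

\begin{example}
Over a general base, \eqref{E:main} need be neither open nor closed. Let $R=k[t]$ and $X=Y=\Spec R\sqcup\Spec R[t^{-1}]$. The equivalence which is the identity on the first component and the shift on the second is geometric only at $t=0$.

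For closedness, take a smooth proper family of surfaces over a curve and flop a $(-1,-1)$-curve contained in one fiber. The equivalence of Bondal and Orlov \cite{BO} is geometric exactly away from that fiber.
\end{example}

\begin{example}
Theorem \ref{T:two} fails without flatness. The two sides $X$ and $Y$ of Abuaf's five-dimensional flop are total spaces of rank two bundles, with globally generated duals, over a smooth quadric threefold and over $\mathbf{P}^3$. They resolve the same affine cone $\Spec R$, and Segal's tilting bundles \cite{Segal} give an $R$-linear equivalence $\Perf(X)\simeq\Perf(Y)$. The scheme-theoretic fibers over the vertex are the zero sections. Their groups $\Pic^0\rtimes\Aut^0$ are $\mathrm{SO}_5$ and $\mathrm{PGL}_4$, so $\cAut^0_\cX$ and $\cAut^0_\cY$ are not isomorphic over $R$.
\end{example}

\begin{example}
Theorem \ref{T:two} fails for Deligne--Mumford stacks. The stack $X=E\times B(\mathbf{Z}/2)$ and the scheme $Y=E\sqcup E$ have equivalent categories of quasi-coherent sheaves. The identity components of $\Pic\rtimes\Aut$ have dimensions $2$ and $4$.
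\end{example}

\begin{example}
Theorem \ref{T:three} fails without $(*)$. Let $C$ be the curve with two nodes obtained from $\mathbf{P}^1$ by identifying $p_1$ with $q_1$ and $p_2$ with $q_2$. Given $g_1,g_2\in\mathrm{GL}_3(\mathbf{Z})$, glue $\{p_i\}\times E^3$ to $\{q_i\}\times E^3$ inside $\mathbf{P}^1\times E^3$ by means of $g_i$. The result $X(g_1,g_2)$ is a scheme by \cite{Ferrand}. It is a proper variety and an abelian scheme over $C$. Its dual abelian scheme is obtained in the same way from the inverse transposes of the $g_i$. By Mukai's theorem for abelian schemes \cite[Theorem 1.1]{Mukai}, the two have equivalent categories of perfect complexes.

A morphism from $\mathbf{P}^1\times E^3$ to a semi-abelian variety is, up to translation, a homomorphism $\varphi$ on the factor $E^3$. It descends to $X(g_1,g_2)$ if and only if $\varphi g_i=\varphi$ for $i=1,2$. So the Albanese variety of $X(g_1,g_2)$ is
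$$
E^3\big/\big((g_1-1)E^3+(g_2-1)E^3\big).
$$
Take $g_1=1+e_{12}$ and $g_2=1+e_{13}$, where the $e_{ij}$ are the matrix units. The Albanese variety is then $E^2$. The dual abelian scheme is defined by $1-e_{21}$ and $1-e_{31}$, and its Albanese variety is $E$. Thus derived equivalent proper fourfolds can have Albanese varieties of different dimensions.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} B. Antieau and D. Bragg, \emph{Derived invariants from topological Hochschild homology}, arXiv:1906.12267.

\bibitem{BO} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{CG} J. Calabrese and M. Groechenig, \emph{Moduli problems in abelian categories and the reconstruction theorem}, Algebr. Geom. \textbf{2} (2015).

\bibitem{CLO} B. Conrad, M. Lieblich, and M. Olsson, \emph{Nagata compactification for algebraic spaces}, J. Inst. Math. Jussieu \textbf{11} (2012).

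\bibitem{Ferrand} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003).

\bibitem{HRPerfect} J. Hall and D. Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. \textbf{153} (2017).

\bibitem{HRTannaka} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019).

\bibitem{Honigs} K. Honigs, \emph{Derived equivalence, Albanese varieties, and the zeta functions of 3-dimensional varieties}, with an appendix by J. Achter, S. Casalaina-Martin, K. Honigs, and C. Vial, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{HLT} K. Honigs, M. Lieblich, and S. Tirabassi, \emph{Fourier--Mukai partners of Enriques and bielliptic surfaces in positive characteristic}, arXiv:1708.03409.

\bibitem{Iitaka} S. Iitaka, \emph{Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976).

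\bibitem{Lane} T. Lane, \emph{Twisted derived equivalences between abelian varieties}, arXiv:2601.16871.

\bibitem{Matsumura} H. Matsumura, \emph{On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{34} (1963).

\bibitem{Mukai} S. Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem{Olander} N. Olander, \emph{On automorphisms of $p$-torsion $\mathbf{G}_m$-gerbes}, arXiv:2601.04427.

\bibitem{Olsson} M. Olsson, \emph{Twisted derived categories and Rouquier functors}, arXiv version of January 2025.

\bibitem{Perry} A. Perry, \emph{The semiregularity theorem for equivariant noncommutative varieties}, arXiv:2604.00511.

\bibitem{Polishchuk} A. Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier--Mukai transform}, Math. Res. Lett. \textbf{3} (1996).

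\bibitem{Popa} M. Popa, \emph{Derived equivalences of smooth stacks and orbifold Hodge numbers}, arXiv:1306.2075.

\bibitem{PS} M. Popa and C. Schnell, \emph{Derived invariance of the number of holomorphic 1-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011).

\bibitem{Ramanujam} C. P. Ramanujam, \emph{A note on automorphism groups of algebraic varieties}, Math. Ann. \textbf{156} (1964).

\bibitem{Rosay} F. Rosay, \emph{Some remarks on the group of derived autoequivalences}, arXiv:0907.3880.

\bibitem{Rouquier} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu \textbf{10} (2011).

\bibitem{Segal} E. Segal, \emph{A new 5-fold flop and derived equivalence}, Bull. Lond. Math. Soc. \textbf{48} (2016).

\bibitem{Serre} J.-P. Serre, \emph{Morphismes universels et vari\'et\'e d'Albanese}, S\'eminaire Claude Chevalley \textbf{4} (1958--1959), expos\'e 10.

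\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Toen} B. To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. \textbf{189} (2012).

\bibitem{TV} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{40} (2007).

\bibitem{Wittenberg} O. Wittenberg, \emph{On Albanese torsors and the elementary obstruction}, Math. Ann. \textbf{340} (2008).

\end{thebibliography}

\end{document}
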